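\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\half}{\tfrac12}
\title{Dunkl monogenics on a coordinate plane\\ and the Bannai--Ito algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
De Bie, Genest and Vinet showed that the symmetries of the $\mathbb{Z}_2^3$ Dirac--Dunkl operator on $S^2$ realize the Bannai--Ito algebra, and that the Dunkl monogenics of degree $N$ form two copies of a unitary irreducible representation of dimension $N+1$. A short, self-contained proof is given. When monogenics are restricted to the plane $x_2=0$, the Dirac--Dunkl equation makes two of the generators bidiagonal on monomials. The spectrum and the irreducibility follow at once, and the matrix elements follow by comparing three coefficients. The normalized eigenfunctions are also recovered.

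\smallskip
\noindent\textbf{AMS classification numbers:} 81Q05, 81R99, 33C45
\end{abstract}
\hrule

\section{Introduction}
The aim of this paper is to simplify the proof of the main result of De Bie, Genest and Vinet \cite{DGV}, which describes the polynomial null solutions of the $\mathbb{Z}_2^3$ Dirac--Dunkl operator in terms of the Bannai--Ito algebra.

This algebra, introduced in \cite{TVZ}, is presented by
\begin{align}\label{BI}
\{K_1,K_2\}=K_3+\omega_3,\qquad \{K_2,K_3\}=K_1+\omega_1,\qquad \{K_3,K_1\}=K_2+\omega_2,
\end{align}
where $\{a,b\}=ab+ba$ and the $\omega_i$ are real constants. The result of \cite{DGV} is that three symmetries of the spherical Dirac--Dunkl operator obey \eqref{BI} on the Dunkl monogenics of degree $N$, and that this space is the sum of two unitary irreducible representations, with explicit matrices and explicit basis functions.

The original proof first builds abstract representations from ladder operators, by factorizing the norms of these operators and analysing their positivity. It then builds the monogenics from Cauchy--Kovalevskaia (CK) extensions and the Fischer decomposition of \cite{OSS}, and matches the two constructions. The same tools are used for $\mathbb{Z}_2^n$ in \cite{DGV2}, and other bases of monogenics are constructed in \cite{DLOV}. The closest later work is that of Huang \cite{H2}. He writes down explicit monogenic polynomials and, treating even and odd degrees separately, locates the modules in his classification \cite{H1}, whose models are bidiagonal. His analysis covers negative parameters that are not treated here.

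The proof below rests on one observation. A monogenic is determined by its restriction to $x_2=0$. The generator $K_3$ involves only $x_1,x_2$, and $K_1$ involves only $x_2,x_3$. The Dirac--Dunkl equation eliminates the Dunkl derivative in $x_2$ from both. On the plane, $K_3$ then becomes a diagonal operator plus a term that trades a factor $x_3$ for a factor $x_1$, and $K_1$ does the reverse. One monomial is therefore a simple eigenvector of $K_1$ and a cyclic vector of $K_3$, and for self-adjoint operators this forces irreducibility. The argument uses no ladder operators, no Fischer decomposition and no classification of modules. It needs no formula for any monogenic and does not depend on the parity of $N$.

Several ingredients are known, and are reproved here for completeness. The $\mathfrak{osp}(1|2)$ identities of Section 2 come from \cite{OSS}, and the operator calculations of Section 3 follow \cite{DGV,DGV2}. The restriction map is the inverse of a CK isomorphism of \cite{DGV}, and Section 5 is a condensed form of the CK construction. A pair of opposite bidiagonal matrices is Terwilliger's split form, and the passage from it to a tridiagonal form is familiar from the theory of Leonard pairs \cite{T}. A one-variable model of \eqref{BI} with two bidiagonal generators appears in \cite{BGVZ}. The contribution of this paper is to read the split form directly off the Dirac--Dunkl equation and to deduce the representation theory from it. The only results quoted without proof are two classical formulas for Jacobi polynomials, which serve only to rewrite and normalize the eigenfunctions.

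The contents are as follows.
\begin{itemize}
\item Section 2: Dirac--Dunkl operators, statement of the theorem, sCasimir operators
\item Section 3: Symmetries, Bannai--Ito relations, self-adjointness
\item Section 4: Restriction to a plane, irreducibility, matrix elements
\item Section 5: Explicit eigenfunctions, normalization
\end{itemize}

\section{Dirac--Dunkl operators and Dunkl monogenics}
In this section, we fix the notation, state the theorem and record the basic operator identities.

\subsection{Operators in $\mathbb{R}^3$ and on $S^2$}
Let $\mu_1,\mu_2,\mu_3>-1/2$ and $\mu=\mu_1+\mu_2+\mu_3$. This includes the range $\mu_i\geqslant0$ of \cite{DGV}. Let $R_i$ be the reflection $x_i\mapsto-x_i$ and put $r_i=\mu_iR_i$. The Dunkl operators \cite{D} are
\begin{align*}
T_i=\partial_i+\frac{\mu_i}{x_i}(1-R_i),\qquad i=1,2,3.
\end{align*}
Among the $x_i,T_i,R_i$, operators with different indices commute, while
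\begin{align}\label{basic}
[T_i,x_i]=1+2r_i,\qquad \{R_i,x_i\}=\{R_i,T_i\}=0,\qquad T_i\,x_i^n=[n]_{\mu_i}x_i^{n-1}.
\end{align}
Here $[n]_a=n+a(1-(-1)^n)$, which is positive for $n\geqslant1$ and $a>-1/2$. We write $[n]_a!=[1]_a\cdots[n]_a$.

When the letters $i,j,l$ occur together, $(ijl)$ is a cyclic permutation of $(123)$. The Pauli matrices are Hermitian and obey $\sigma_i^2=1$ and $\sigma_i\sigma_j=-\sigma_j\sigma_i=\ii\sigma_l$. The standard basis of $\mathbb{C}^2$ is denoted by $\chi_\pm$, so that $\sigma_3\chi_\pm=\pm\chi_\pm$ and $\sigma_1\chi_\pm=\chi_\mp$. With $L_i=-\ii(x_jT_l-x_lT_j)$, the Dirac--Dunkl operators in $\mathbb{R}^3$ and on $S^2$ are
\begin{align*}
D=\sum_i\sigma_iT_i,\qquad \Gamma=\sum_i(\sigma_iL_i+r_i).
\end{align*}
They act on $\mathbb{C}^2$-valued polynomials. Let $\cP_N$ be the space of those that are homogeneous of degree $N$, and let $\cM_N=\cP_N\cap\ker D$ be the space of Dunkl monogenics. The symmetries found in \cite{DGV} are
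\begin{align*}
K_i=(\sigma_iL_i+r_j+r_l+\half)\,R_jR_l,\qquad Z_i=\sigma_iR_i.
\end{align*}
We use the scalar product
\begin{align*}
\langle f,g\rangle=\int_{S^2}f^\dagger g\;h\;\mathrm{d}S,\qquad h=|x_1|^{2\mu_1}|x_2|^{2\mu_2}|x_3|^{2\mu_3},
\end{align*}
which is positive definite on each $\cP_N$.

\subsection{Statement of the theorem}
Put
\begin{align*}
\lambda_k=(-1)^k(k+\mu_1+\mu_2+\half),\quad \nu_k=(-1)^k(k+\mu_2+\mu_3+\half),\quad \eta_N=(-1)^N(N+\mu+1).
\end{align*}
The $\lambda_k$, $k\geqslant0$, are distinct, because $\lambda_j-\lambda_k$ equals $\pm(j-k)$ or $\pm(j+k+2\mu_1+2\mu_2+1)$ according as $j-k$ is even or odd. The $\nu_k$ are distinct for the same reason.

\begin{Theorem}[De Bie, Genest and Vinet]
\leavevmode
\begin{enumerate}
\item[(i)] The operators $\Gamma$, $K_i$, $Z_i$ are self-adjoint. The $K_i$ and $Z_i$ commute with $\Gamma$, every $K_i$ commutes with $Z_1,Z_2,Z_3$, and
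\begin{align}
\{K_i,K_j\}&=K_l+2\mu_l(\Gamma+1)R_1R_2R_3+2\mu_i\mu_j,\label{rel}\\
K_1^2+K_2^2+K_3^2&=(\Gamma+1)^2+\mu_1^2+\mu_2^2+\mu_3^2-\tfrac14.\label{cas}
\end{align}
\item[(ii)] The space $\cM_N$ is the eigenspace of $\Gamma+1$ in $\cP_N$ for the eigenvalue $N+\mu+1$. On it, the $K_i$ satisfy \eqref{BI} with $\omega_i=2\mu_j\mu_l+2\mu_i\eta_N$. It is the orthogonal sum of two equivalent unitary irreducible representations $\cM_N^\pm$ of dimension $N+1$, on which $Z_3=\pm(-1)^N$.
\item[(iii)] Each of $\cM_N^\pm$ has an orthogonal basis $\psi_0,\dots,\psi_N$ such that
\begin{align}\label{tri}
K_3\psi_k=\lambda_k\psi_k,\qquad K_1\psi_k=A_k\psi_{k+1}+V_k\psi_k+C_k\psi_{k-1},
\end{align}
where $V_k=\mu_2+\mu_3+\half-A_k-C_k$, $C_0=0$, and
\begin{align}\label{AC}
\begin{aligned}
A_k&=\frac{([k]_{\mu_1}+2\mu_2+1)\,(k+\mu+1-(-1)^k\eta_N)}{2(k+\mu_1+\mu_2+1)},\\
C_k&=-\frac{[k]_{\mu_1}\,(k+\mu_1+\mu_2-\mu_3-(-1)^k\eta_N)}{2(k+\mu_1+\mu_2)}\qquad(k\geqslant1).
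\end{aligned}
\end{align}
After normalization and a choice of signs, the matrix of $K_1$ is symmetric, with diagonal entries $V_k$ and off-diagonal entries $\sqrt{A_{k-1}C_k}>0$ for $1\leqslant k\leqslant N$.
\item[(iv)] The $\psi_k$ are given in terms of Jacobi polynomials by \eqref{product} and \eqref{jacobi}, and their norms by \eqref{norm}. They are mutually orthogonal as $N$, $k$ and the sign vary.
\end{enumerate}
\end{Theorem}

\subsection{Anticommuting variables and sCasimir operators}
Put $\xi_i=\sigma_ix_i$ and $d_i=\sigma_iT_i$. For $i\neq j$, each of $\xi_i,d_i$ anticommutes with each of $\xi_j,d_j$. For $A\subset\{1,2,3\}$ define
\begin{align*}
X_A=\sum_{i\in A}\xi_i,\qquad D_A=\sum_{i\in A}d_i,\qquad S_A=\half\big([D_A,X_A]-1\big).
\end{align*}
We write $S_{12}$ for $S_{\{1,2\}}$, and so on, and $X=X_{123}$. From $\sigma_iL_i=-\xi_jd_l-\xi_ld_j$ and \eqref{basic} one has
\begin{align}\label{KS}
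\Gamma+1=S_{123},\qquad K_i=S_{jl}R_jR_l=R_jR_lS_{jl}.
\end{align}
Since $\{D_A,X_A\}=\sum_{i\in A}\{T_i,x_i\}=\sum_{i\in A}(2x_i\partial_i+2\mu_i+1)$, one also has
\begin{align}\label{Euler}
S_A=\sum_{i\in A}(x_i\partial_i+\mu_i+\half)-\half-X_AD_A.
\end{align}
Finally, $D_A^2=\sum_{i\in A}T_i^2$ and $X_A^2=\sum_{i\in A}x_i^2$, while \eqref{basic} gives $[T_i^2,x_i]=2T_i$ and $[T_i,x_i^2]=2x_i$. Hence
\begin{align}\label{anti}
\{S_A,D_A\}=\half[D_A^2,X_A]-D_A=0,\qquad \{S_A,X_A\}=\half[D_A,X_A^2]-X_A=0.
\end{align}

\section{Symmetries and the Bannai--Ito relations}
In this section, part (i) of the theorem is proved.

\subsection{Commutation with $\Gamma$}
Both $S_{12}$ and $R_1R_2$ anticommute with $X_{12}$ and $D_{12}$, and both commute with $\xi_3$ and $d_3$. So $K_3$ commutes with these four operators, hence with $X$, $D$ and $\Gamma$. The same holds for $K_1$ and $K_2$ by cyclic symmetry. Each $Z_i$ anticommutes with all the $\xi$'s and $d$'s and commutes with the reflections. By \eqref{KS}, it commutes with $\Gamma,K_1,K_2,K_3$.

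\subsection{The relations}
Write $\Lambda_i=\sigma_iL_i$, $r=r_1+r_2+r_3$ and $c_i=r_j+r_l+\half$. The operator $\Lambda_i$ commutes with $R_i$ and anticommutes with $R_j$ and $R_l$. Moreover $[L_1,L_2]=(x_1T_2-x_2T_1)[T_3,x_3]$, so that
\begin{align*}
\{\Lambda_1,\Lambda_2\}=\ii\sigma_3[L_1,L_2]=-(1+2r_3)\Lambda_3,
\end{align*}
and cyclically. Moving the reflections to the right, and using $2c_1c_2=c_3+2(r+1)r_3+2r_1r_2$, we get
\begin{align*}
\{K_1,K_2\}R_1R_2&=(\Lambda_1+c_1)(c_2-\Lambda_2)+(\Lambda_2+c_2)(c_1-\Lambda_1)\\
&=(1+2r_3)\Lambda_3+2(\Lambda_1+\Lambda_2)r_3+2c_1c_2\\
&=(\Lambda_3+c_3)+2(\Gamma+1)r_3+2r_1r_2.
\end{align*}
This is \eqref{rel}. For \eqref{cas}, compare
\begin{align*}
K_i^2=\Lambda_i^2+\Lambda_i+c_i^2,\qquad
(\Gamma+1)^2=\sum_i\big(\Lambda_i^2-(1+2r_i)\Lambda_i+2(1+r_i)\Lambda_i\big)+(r+1)^2,
\end{align*}
and note that $\sum_ic_i^2=(r+1)^2+\sum_i\mu_i^2-\frac14$.

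The symmetries $J_i=L_i+\sigma_ic_i$ of \cite{DGV} equal $K_iZ_iR_1R_2R_3$. Their commutators $[J_i,J_j]=\{K_i,K_j\}Z_iZ_j$ are therefore also given by \eqref{rel}.

\subsection{Self-adjointness}
Let $f,g$ be polynomials in $x_i$ multiplied by a Gaussian, each even or odd. The function $\big((T_if)g+f\,T_ig\big)|x_i|^{2\mu_i}$ is odd if the parities agree, and equals $\partial_i(|x_i|^{2\mu_i}fg)$ if they differ. Its integral vanishes in both cases. So $T_i$ is skew-symmetric, and $L_i$ is symmetric, in $L^2(\mathbb{R}^3,h\,\mathrm{d}x)$ on polynomials multiplied by $e^{-|x|^2}$. Now $L_i$ preserves degrees and commutes with multiplication by radial functions. Integration in polar coordinates thus gives $\langle L_if,g\rangle=\langle f,L_ig\rangle$ for homogeneous polynomials $f,g$. The $\sigma_i$ and $R_i$ are self-adjoint as well. Hence so are $\Gamma$, $K_i$ and $Z_i$, being sums of products of commuting self-adjoint operators.

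\section{Representations on the Dunkl monogenics}
In this section, parts (ii) and (iii) are obtained by restricting monogenics to the plane $x_2=0$.

\subsection{Restriction to a plane}
By \eqref{KS} and \eqref{Euler}, $\Gamma+1=N+\mu+1-XD$ on $\cP_N$, and $X$ is injective because $X^2=|x|^2$. So $\cM_N$ is the stated eigenspace. On it $(\Gamma+1)R_1R_2R_3=\eta_N$, and \eqref{rel} becomes \eqref{BI} with the stated constants.

The monomials $\xi_1^a\xi_2^b\xi_3^c\chi_\pm$ with $a+b+c=N$ form a basis of $\cP_N$. Those with a given sign span the eigenspace $\cP_N^\pm$ of $Z_3$ for the eigenvalue $\pm(-1)^N$, and $D$ maps $\cP_N^\pm$ to $\cP_{N-1}^\pm$. Hence $\cM_N$ is the orthogonal sum of the spaces $\cM_N^\pm=\cM_N\cap\cP_N^\pm$, which are invariant under the $K_i$. The unitary involution $Z_1$ anticommutes with $Z_3$ and commutes with $\Gamma$ and the $K_i$, so it is an equivalence between them. From now on we fix the sign and write $\chi=\chi_\pm$.

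\begin{Proposition}\label{split}
The space $\cM_N^\pm$ has a basis $e_0,\dots,e_N$ such that
\begin{align}\label{bidiag}
K_3e_k=\lambda_ke_k+e_{k+1},\qquad K_1e_k=\nu_{N-k}e_k+\varphi_ke_{k-1},
\end{align}
where $\varphi_k=(-1)^{N+1}[k]_{\mu_1}[N-k+1]_{\mu_3}$ and $e_{-1}=e_{N+1}=0$. On the $x_1$-axis, $e_N$ equals $\xi_1^N\chi$ and the other $e_k$ vanish.
\end{Proposition}

\begin{proof}
Let $\rho f=f|_{x_2=0}$. If $f=x_2^mg(x_1,x_3)+O(x_2^{m+1})$ with $m\geqslant1$ and $g\neq0$, then
\begin{align*}
Df=[m]_{\mu_2}\,x_2^{m-1}\sigma_2\,g+O(x_2^m)\neq0.
\end{align*}
So $\rho$ is injective on $\cM_N^\pm$. Its image lies in the span of the $N+1$ monomials $w_k=\xi_3^{N-k}\xi_1^k\chi$. Since $\dim\cM_N^\pm\geqslant\dim\cP_N^\pm-\dim\cP_{N-1}^\pm=N+1$, the image is the whole span.

A monogenic $f$ satisfies $D_{12}f=-d_3f$ and $D_{23}f=-d_1f$. Substitute this in \eqref{KS} and \eqref{Euler}, and set $x_2=0$:
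\begin{align}\label{key}
\begin{aligned}
\rho K_3f&=R_1\big(x_1\partial_1+\mu_1+\mu_2+\half+\xi_1d_3\big)\,\rho f,\\
\rho K_1f&=R_3\big(x_3\partial_3+\mu_2+\mu_3+\half+\xi_3d_1\big)\,\rho f.
\end{aligned}
\end{align}
The two operators on the right send $w_k$ respectively to
\begin{align*}
\lambda_kw_k+(-1)^N[N-k]_{\mu_3}w_{k+1}\qquad\text{and}\qquad \nu_{N-k}w_k-[k]_{\mu_1}w_{k-1}.
\end{align*}
It remains to define $e_k$ by $\rho e_k=(-1)^{N(N-k)}w_k/[N-k]_{\mu_3}!$.
\end{proof}

\subsection{Irreducibility}
Let $W\subset\cM_N^\pm$ be an invariant subspace. Its orthogonal complement $W^\perp$ in $\cM_N^\pm$ is invariant too, as the $K_i$ are self-adjoint. By \eqref{bidiag}, $K_1$ is triangular with distinct diagonal entries, and $e_0$ spans one of its eigenspaces. The components of $e_0$ in $W$ and $W^\perp$ both belong to this eigenspace, so $e_0$ lies in $W$ or in $W^\perp$. Since $e_{k+1}=(K_3-\lambda_k)e_k$, the subspace that contains $e_0$ is all of $\cM_N^\pm$. This completes the proof of (ii).

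\subsection{Matrix elements}
Let $p_j(y)=(y-\lambda_{j+1})\cdots(y-\lambda_N)$, with $p_N=1$. By \eqref{bidiag}, the vectors
\begin{align}\label{psi}
\psi_k=\sum_{j=k}^Np_j(\lambda_k)\,e_j,\qquad k=0,\dots,N,
\end{align}
satisfy $K_3\psi_k=\lambda_k\psi_k$, so they form an orthogonal basis. Now $K_1\psi_k$ lies in the span of the $e_j$ with $j\geqslant k-1$, which is also the span of the $\psi_j$ with $j\geqslant k-1$. Being self-adjoint, $K_1$ is therefore tridiagonal. It has the form \eqref{tri} for some coefficients $A_k,V_k,C_k$, with $C_0=A_N=0$.

To find these coefficients, put $t_0=t_{N+1}=0$ and
\begin{align*}
t_k=\frac{\varphi_k}{\lambda_{k-1}-\lambda_k}=(-1)^{N-k}\,\frac{[k]_{\mu_1}[N-k+1]_{\mu_3}}{2(k+\mu_1+\mu_2)},\qquad 1\leqslant k\leqslant N.
\end{align*}
Comparing the coefficients of $e_{k-1}$, $e_k$ and $e_N$ in the second equation of \eqref{tri} gives, in turn,
\begin{align}\label{three}
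C_k=t_k\,\frac{p_k(\lambda_k)}{p_k(\lambda_{k-1})}\quad(k\geqslant1),\qquad V_k=\nu_{N-k}+t_{k+1}-t_k,\qquad A_k+V_k+C_k=\nu_0.
\end{align}
For $j=k+1,k+3,\dots$ one has $\lambda_j+\lambda_{j+1}=(-1)^k=\lambda_{k-1}+\lambda_k$. So $(y-\lambda_j)(y-\lambda_{j+1})$ takes the same value at $y=\lambda_{k-1}$ and at $y=\lambda_k$, and the factors in the ratio cancel in pairs. With $n=N-k$, what remains is
\begin{align*}
C_k=t_k\quad(n\text{ even}),\qquad C_k=t_k\,\frac{\lambda_k-\lambda_N}{\lambda_{k-1}-\lambda_N}=t_k-[k]_{\mu_1}\quad(n\text{ odd}).
\end{align*}
The last two equations of \eqref{three} give $A_k=\nu_0-\nu_n-t_{k+1}+(t_k-C_k)$. With $g=2(k+\mu_1+\mu_2+1)$ and the identity $g-[k+1]_{\mu_1}=[k]_{\mu_1}+2\mu_2+1$, this reads
\begin{align*}
A_k=\frac{[k]_{\mu_1}+2\mu_2+1}{g}\times\begin{cases}-n,&n\text{ even},\\ [n]_{\mu_3}+g,&n\text{ odd}.\end{cases}
\end{align*}
These are the formulas \eqref{AC}, since $(-1)^k\eta_N=(-1)^n(N+\mu+1)$.

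Finally, $C_k\neq0$ for $1\leqslant k\leqslant N$ by \eqref{three}, and self-adjointness gives $A_{k-1}\|\psi_k\|^2=C_k\|\psi_{k-1}\|^2$. The off-diagonal entries of $K_1$ in the basis $\psi_k/\|\psi_k\|$ are thus $\pm\sqrt{A_{k-1}C_k}\neq0$. Successive changes of sign of the basis vectors make them positive. This proves (iii).

\section{Explicit eigenfunctions}
In this section, the vectors \eqref{psi} are written in closed form and normalized, which proves part (iv). Their mutual orthogonality is already known, since they have distinct joint eigenvalues for $\Gamma$, $K_3$ and $Z_3$.

\subsection{A product formula}
For $a,b>-1/2$ and anticommuting $u,v$, let
\begin{align}\label{F}
F_n^{a,b}(u,v)=\sum_{j=0}^n(-1)^{j(j+1)/2}\,\frac{[n]_a!}{[n-j]_a!\;[j]_b!}\;v^ju^{n-j}.
\end{align}

\begin{Proposition}
With $a_k=k+\mu_1+\mu_2+\half$, one has
\begin{align}\label{product}
\psi_k=F_{N-k}^{a_k,\mu_3}(\xi_1+\xi_2,\xi_3)\;F_k^{\mu_1,\mu_2}(\xi_1,\xi_2)\,\chi.
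\end{align}
\end{Proposition}

\begin{proof}
Let $i\notin A$, and suppose that $f$ is independent of $x_i$, with $D_Af=0$ and $S_Af=af$. From $[D_A,X_A]=1+2S_A$ and \eqref{anti}, induction gives $D_AX_A^nf=[n]_aX_A^{n-1}f$. Hence
\begin{align*}
(D_A+d_i)\,\xi_i^jX_A^{n-j}f=[j]_{\mu_i}\,\xi_i^{j-1}X_A^{n-j}f+(-1)^j[n-j]_a\,\xi_i^jX_A^{n-j-1}f,
\end{align*}
and the sum $(D_A+d_i)F_n^{a,\mu_i}(X_A,\xi_i)f$ telescopes to zero.

Apply this first with $A=\{1\}$, $i=2$, $f=\chi$ and $a=\mu_1$. It shows that $f_k=F_k^{\mu_1,\mu_2}(\xi_1,\xi_2)\chi$ is annihilated by $D_{12}$. By \eqref{Euler}, $S_{12}f_k=a_kf_k$, and so $K_3f_k=\lambda_kf_k$. Apply it again with $A=\{1,2\}$, $i=3$ and $f=f_k$. It shows that the right-hand side of \eqref{product} lies in $\cM_N^\pm$. This vector has $K_3$-eigenvalue $\lambda_k$, because $K_3$ commutes with $\xi_1+\xi_2$ and $\xi_3$. It is therefore a multiple of $\psi_k$, and both equal $\xi_1^N\chi$ on the $x_1$-axis.
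\end{proof}

The vector \eqref{product} restricts to $(\xi_1+\xi_2)^{N-k}f_k$ on $x_3=0$, and $f_k$ restricts to $x_1^k\sigma_1^k\chi_\pm$ on $x_2=0$. It is thus the iterated CK extension of \cite{DGV}, with the two spinor labels exchanged when $k$ is odd. This exchange is needed for a fixed label to give an invariant subspace, since the $K_i$ commute with $Z_3$.

\subsection{Jacobi polynomials and normalization}
Let $\sP_m^{p,q}(U,V)=(U+V)^mP_m^{(p,q)}\big(\frac{U-V}{U+V}\big)$ be the homogenized Jacobi polynomial, and let $\sP_{-1}^{p,q}=0$. Write $(p)_m$ for the Pochhammer symbol and $\Gamma(\cdot)$ for Euler's function. For $p,q>-1$ one has \cite[(4.3.2), (4.3.3)]{Sz}
\begin{gather}
\sP_m^{p,q}(U,V)=(p+1)_m(q+1)_m\sum_{s=0}^m\frac{(-V)^s\,U^{m-s}}{s!\,(p+1)_s\,(m-s)!\,(q+1)_{m-s}},\label{J1}\\
\int_0^1\sP_m^{p,q}(U,1-U)^2\,U^q(1-U)^p\,\mathrm{d}U=\frac{\Gamma(m+p+1)\,\Gamma(m+q+1)}{(2m+p+q+1)\,m!\,\Gamma(m+p+q+1)},\label{J2}
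\end{gather}
where for $m=0$ the denominator is read as $\Gamma(p+q+2)$.

Put $\alpha=a+\half$ and $\beta=b+\half$. Then $[2m]_a!=4^mm!\,(\alpha)_m$ and $[2m+1]_a!=2\cdot4^mm!\,(\alpha)_{m+1}$, and likewise for $b$. Separating even and odd $j$ in \eqref{F} and comparing with \eqref{J1} gives
\begin{align}\label{jacobi}
F_n^{a,b}(u,v)=\frac{m!}{(\beta)_m}\times
\begin{cases}
\sP_m^{\beta-1,\alpha-1}-vu\,\sP_{m-1}^{\beta,\alpha},&n=2m,\\[1mm]
u\,\sP_m^{\beta-1,\alpha}-\dfrac{m+\alpha}{m+\beta}\,v\,\sP_m^{\beta,\alpha-1},&n=2m+1,
\end{cases}
\end{align}
where each $\sP$ is evaluated at $(U,V)=(u^2,v^2)$.

In both factors of \eqref{product}, $u$ and $v$ are anticommuting Hermitian matrices with scalar squares. The cross terms in $F^\dagger F$ therefore cancel, and $F^\dagger F$ is a scalar function of $U$ and $V$. Taking $V=1-U$ and applying \eqref{J2} to its two terms gives, with $m=\lfloor n/2\rfloor$,
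\begin{align*}
H_n^{a,b}:=\int_0^1(F_n^{a,b})^\dagger F_n^{a,b}\;U^{\alpha-1}V^{\beta-1}\,\mathrm{d}U
=\frac{m!\;\Gamma(m+\alpha)\,\Gamma(m+\beta)}{(\beta)_m^2\;\Gamma(m+\alpha+\beta)}\left(\frac{m+\alpha}{m+\beta}\right)^{n-2m}.
\end{align*}
(For $n\geqslant1$ the two terms contribute in the ratio $(m+\alpha+\beta-1):m$ if $n$ is even, and $(m+\beta):(m+\alpha)$ if $n$ is odd. For $n=0$ this is the beta integral.)

Now take $x=(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)$. The factor $F_k^{\mu_1,\mu_2}$ is homogeneous of degree $k$, so the integral for $\|\psi_k\|^2$ separates, with weights $|\cos\phi|^{2\mu_1}|\sin\phi|^{2\mu_2}$ and $|\cos\theta|^{2a_k}|\sin\theta|^{2\mu_3}$. Substituting $U=\cos^2\phi$ and $U=\cos^2\theta$ in each of the eight octants, we obtain
\begin{align}\label{norm}
\|\psi_k\|^2=2\,H_k^{\mu_1,\mu_2}\,H_{N-k}^{a_k,\mu_3}.
\end{align}
The proof of the theorem is complete.

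\subsection{Overlap coefficients}
If $f\in\cM_N^\pm$ satisfies $K_1f=\nu_sf$, then by \eqref{tri} the overlaps $y_k=\langle f,\psi_k\rangle$ obey
\begin{align*}
\nu_s\,y_k=A_k\,y_{k+1}+(\nu_0-A_k-C_k)\,y_k+C_k\,y_{k-1}.
\end{align*}
This is the recurrence relation of the Bannai--Ito polynomials \cite{GVZ,TVZ}, which accounts for their appearance in \cite{DGV}.

\section{Conclusion}
We have reproved the theorem of \cite{DGV}, including its matrix elements and wavefunctions, for all $\mu_i>-1/2$. The representation theory comes entirely from self-adjointness and the two restriction formulas \eqref{key}. What matters is the choice of plane. The plane $x_3=0$, used in \cite{DGV}, is adapted to $K_3$ alone. The plane $x_2=0$ removes the variable that $K_1$ and $K_3$ share, and makes both of them bidiagonal. It would be interesting to know whether the higher rank results of \cite{DGV2} can be shortened in the same way.

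\end{document}
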